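\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\capa}{cap}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bt}{\tilde{b}}
\newcommand{\gerg}{\mathfrak{g}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\eu}{\mathrm{eu}}

\begin{document}

\title{The Bernstein-Sato $b$-function of the Space of Cyclic Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F10, Secondary 16G20, 32S25}


\begin{abstract}
Given $r$ matrices of size $n$ and $m$ vectors in $\bC^n$, the Krylov minors generate an ideal which vanishes exactly when the vectors fail to generate $\bC^n$ under the matrices. We determine the Bernstein-Sato polynomial of this ideal for all $n,m,r\geq 1$. The case $m=r=1$ is a theorem of Walters. The proof studies which representations of $GL_n$ must occur in an equivariant $D$-module.
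\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth affine variety over $\bC$ with ring of differential operators $D_X$, and let $I=(f_1,\ldots,f_N)$ be a nonzero ideal of $\bC[X]$. Write $f^*\colon\bC[t_1,\ldots,t_N]\to\bC[X]$ for the substitution $t_i\mapsto f_i$, and put $\eu=\sum t_i\partial_{t_i}$. The \textit{$b$-function} $b_I(s)$ is the monic generator of the ideal of polynomials $b$ which satisfy a \textit{Bernstein equation}
\begin{equation}\label{eqn-bernstein}
f^*\circ b(\eu)=\sum_j P_j\circ f^*\circ Q_j .
\end{equation}
Here $P_j\in D_X$, and the $Q_j$ are polynomial differential operators in $t$ which raise degrees by one. This is the definition of Budur, Musta\c{t}\u{a} and Saito \cite[\S2.4]{BMS}, with the operators in $t$ transposed so that they act on the right. It does not depend on the generators \cite[Theorem 2.5]{BMS}. When $N=1$, evaluating on powers of $t$ recovers the classical equation $b(s)f^s=P(s)f^{s+1}$.

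In \cite{Wal}, Walters considers $f(A,v)=\det[v\ Av\ \ldots\ A^{n-1}v]$, which is nonzero exactly when $v$ is a cyclic vector for the matrix $A$. Using Opdam's shift operators \cite{Op}, he proves
\begin{equation}\label{eqn-walters}
b_f(s)=\prod_{0\leq c<d\leq n}(s+1+c/d).
\end{equation}
For non-principal ideals, L\H{o}rincz, Raicu, Walther and Weyman \cite{LRWW} show that the maximal minors of a generic $n\times m$ matrix, $m\geq n$, have $b$-function $\prod_{i=m-n+1}^m(s+i)$. L\H{o}rincz \cite{Lor} extends this to powers of that ideal, and develops a slice method for semi-invariants of quivers.

In this paper we allow any number of matrices and of vectors. Fix $r\geq1$, and for $n,m\geq 1$ put
\[
\gerg=M_n(\bC),\qquad R=\gerg^r,\qquad X=X_{n,m}=R\times(\bC^n)^m .
\]
A point $(A_1,\ldots,A_r,v_1,\ldots,v_m)$ of $X$ is a \textit{cyclic tuple} if no proper subspace of $\bC^n$ contains all the $v_l$ and is stable under all the $A_q$. A \textit{Krylov vector} is an expression $w(A_1,\ldots,A_r)v_l$, where $w$ is a word, possibly empty. A \textit{Krylov minor} is the determinant of $n$ Krylov vectors. The Krylov minors generate an ideal $I=I_{n,m}$ of $\bC[X]$, whose zero set consists of the tuples which are not cyclic.

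For $r=1$, this is the ideal of maximal minors of the Kalman matrix $[B\ AB\ \ldots\ A^{n-1}B]$, where $B=[v_1\ \ldots\ v_m]$. It cuts out the uncontrollable linear systems, and its equations are studied in \cite{OS} and \cite{Huang}. For general $r$, the cyclic tuples modulo $GL_n$ form the noncommutative Hilbert scheme \cite{Rei}.

Our main result gives the $b$-function in all of these cases.

\begin{thm}\label{thm-main}
For all $n,m,r\geq1$, the $b$-function of $I_{n,m}$ is
\begin{equation}
\bt_{n,m}(s)=\prod_{0\leq c<d\leq n}\Bigl(s+m+(r-1)(n-d)+\frac cd\Bigr).
\end{equation}
\end{thm}

The case $m=r=1$ is (\ref{eqn-walters}), and we know of no earlier general formula for $m>1$ or $r>1$. For $r\geq 2$ all the roots are simple. The hypothesis $r\geq1$ is needed: for $r=0$, the formula of \cite{LRWW} retains only the factors with $c=0$.

The strong monodromy conjecture for $I$ follows. For a prime $p$ and $x\in X(\bZ_p)$, let $|I(x)|$ be the largest $p$-adic absolute value of a Krylov minor at $x$.

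\begin{cor}\label{cor-zeta}
Let $\phi$ be a locally constant function on $X(\bZ_p)$. If $s_0$ is a pole of order $k$ of $Z_\phi(s)=\int\phi(x)|I(x)|^s\,dx$, then $\mathrm{Re}(s_0)$ is a root of $b_I$ of multiplicity at least $k$.
\end{cor}

In \cite{Wal}, \cite{LRWW} and \cite{Lor}, the Bernstein operator is built by replacing variables with derivatives, and invariant theory forces it to act by a scalar. In general the Krylov minors have different degrees and do not span an irreducible representation, so we argue without writing an operator down. The proof has three parts.

First we reduce the divisibility $b_I\mid\bt_{n,m}$ to a statement about the $GL_n$-types of equivariant $D$-modules, Theorem \ref{thm-universal}. Isotypic decompositions are used in a related way for a single semi-invariant in \cite{LY}, and the modules we consider go back to the mirabolic setting, see \cite{BG}.

Second we prove that statement by induction on $n$. A slice argument, in the spirit of \cite{Lor}, leaves an obstruction supported where all the vectors vanish. For $r=1$ we rule it out with Gunningham's generalized Springer theory \cite{Gun}. For $r\geq2$ we use a computation on the maximal torus together with Bernstein's inequality.

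Third we show that no factor of $\bt_{n,m}$ can be omitted. This is the only place where (\ref{eqn-walters}) is used.

Section \ref{sec-cyclic} collects two facts about $I$. The first part of the proof is Section \ref{sec-twisted}, the second occupies Sections \ref{sec-local} through \ref{sec-torus}, and the third is Section \ref{sec-minimal}. The Appendix (Section \ref{sec-appendix}) proves a dimension estimate for preprojective algebras by a method of Crawley-Boevey.

\section{Cyclic Tuples and Semi-Invariants}
\label{sec-cyclic}

The group $G=GL_n(\bC)$ acts on $X$ by conjugating the matrices and multiplying the vectors. We let it act on functions by $(gh)(x)=h(g^{T}\cdot x)$, and on $D_X$ accordingly. Write $a^q_{ij}$ for the entries of $A_q$ and $v_{il}$ for the $i$th coordinate of $v_l$. Because of the transpose, $v_{il}$ has weight $\epsilon_i$ and $a^q_{ij}$ has weight $\epsilon_i-\epsilon_j$. Every Krylov minor is a semi-invariant of weight $\det$. The matrix unit $E_{ij}\in\mathfrak{gl}_n$ acts on $\bC[X]$ by the vector field
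\[
\xi_{ij}=\xi^R_{ij}+\sum_l v_{il}\partial_{v_{jl}},\qquad
\xi^R_{ij}=\sum_{q,k}\bigl(a^q_{ik}\partial_{a^q_{jk}}-a^q_{kj}\partial_{a^q_{ki}}\bigr).
\]

For a rational $G$-module $L$, let $L^{\geq k}$ be the sum of the isotypic components whose highest weight $\lambda_1\geq\cdots\geq\lambda_n$ has $\lambda_n\geq k$. We abbreviate $L^{\geq1}$ to $L^+$.

\begin{prop}\label{prop-types}
For $k\geq1$ we have $\bC[X]^{\geq k}\subset I^k$.
\end{prop}

\begin{proof}
Let $\lambda_n\geq k$, so that $\lambda$ is a partition of some $j$ with at least $k$ columns of length $n$. The $\lambda$-isotypic component is spanned by the coordinates of the equivariant polynomial maps from $X$ to the Schur module $S_\lambda\bC^n$. This module is the image of a map $\kappa\colon(\bC^n)^{\otimes j}\to S_\lambda\bC^n$ which factors through the tensor product of the exterior powers given by the columns of $\lambda$. By complete reducibility, each equivariant map to $S_\lambda\bC^n$ lifts to $(\bC^n)^{\otimes j}$.

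The first fundamental theorem for matrices, vectors and covectors \cite[\S12]{Pro} says that the equivariant maps $X\to(\bC^n)^{\otimes j}$ are $\bC[R]^G$-linear combinations of tensor products of $j$ Krylov vectors. When we apply $\kappa$ to such a product, each column of length $n$ contributes a Krylov minor as a factor.
\end{proof}

Next we describe the open set $U=\{v_{11}\neq0\}$. Let $S\subset U$ be the locus where $v_{i1}=0$ for all $i\geq2$. For $y=(y_2,\ldots,y_n)$ put $g_y=1+\sum_j y_jE_{j1}$. Then
\begin{equation}\label{eqn-slice}
\bC^{n-1}\times S\longrightarrow U,\qquad (y,x)\longmapsto g_y\cdot x
\end{equation}
is an isomorphism, with $y_j=v_{j1}/v_{11}$. Under $G'=GL_{n-1}$, placed in the lower right corner of $G$, the coordinates on $S$ fall into four groups:
\begin{itemize}
\item $r$ matrices $A_q'$, the lower right blocks of the $A_q$;
\item $m+r-1$ vectors, the lower parts of $v_2,\ldots,v_m$ and of the first columns of the $A_q$;
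\item $r$ covectors, the right-hand parts of the first rows of the $A_q$;
\item the $G'$-invariant coordinates $v_{1l}$ and $a^q_{11}$.
\end{itemize}
The first two groups define a projection $U\to X_{n-1,m+r-1}$. We set $I_{0,m}=(1)$ and $\bt_{0,m}=1$.

\begin{prop}\label{prop-slice}
On $U$, the ideal $I_{n,m}$ is the pullback of $I_{n-1,m+r-1}$.
\end{prop}

\begin{proof}
Since $g_y$ fixes each Krylov minor, we may work on $S$. There $I$ is the zeroth Fitting ideal of $\bC[S]^n/K$, where $K$ is the smallest submodule containing the $v_l$ and stable under the $A_q$. As $v_{11}$ is a unit, $K$ contains the first basis vector $\mathbf e$. The image of $K$ in $\bC[S]^n/\bC[S]\mathbf e$ is the smallest submodule stable under the $A'_q$ and containing the images of $v_2,\ldots,v_m,A_1\mathbf e,\ldots,A_r\mathbf e$.
\end{proof}

The polynomial of Theorem \ref{thm-main} obeys the matching recursion
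\begin{equation}\label{eqn-recursion}
\bt_{n,m}(s)=\bt_{n-1,m+r-1}(s)\prod_{c=0}^{n-1}\Bigl(s+m+\frac cn\Bigr).
\end{equation}
We write $\bt$ for $\bt_{n,m}$ when no confusion can arise.

\section{Twisted Modules}
\label{sec-twisted}

A \textit{twisted module} on $X$ is a $D_X[s]$-module $L$ with a rational action of $G$ satisfying two conditions. The multiplication $D_X[s]\otimes L\to L$ is equivariant, where $G$ fixes $s$, and each $E_{ij}$ acts on $L$ as the operator $\xi_{ij}-s\delta_{ij}$.

\begin{thm}\label{thm-universal}
If $L$ is a twisted module on $X_{n,m}$ with $L^+=0$, then $\bt_{n,m}(s)L^G=0$.
\end{thm}

The next three sections prove this theorem. We first deduce the upper bound from it.

\begin{prop}\label{prop-upper}
The $b$-function of $I$ divides $\bt$.
\end{prop}

\begin{proof}
Choose Krylov minors $f_1,\ldots,f_N$ which generate $I$. Consider the space of linear maps
\[
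\mathcal B=\bigoplus_{\beta}\bC[X]\,f^*\circ\partial_t^\beta\ \subset\ \Hom_\bC(\bC[t],\bC[X]).
\]
The sum is direct, as one sees by evaluating on monomials of increasing degree. By the chain and product rules, $\mathcal B$ is stable under composition with $D_X$ on the left and with differential operators in $t$ on the right. Let $s$ act by $\psi\mapsto\psi\circ\eu$.

Let $G$ act on each $t_i$ by $\det$, and on $\mathcal B$ by conjugation. Then $E_{ij}$ sends $\psi$ to $\xi_{ij}\circ\psi-\delta_{ij}\,\psi\circ\eu$, so $\mathcal B$ is a twisted module. The element $f^*$ is invariant, and $f^*\circ\partial_t^\beta$ has weight $\det^{-|\beta|}$. Proposition \ref{prop-types} therefore gives
\[
\mathcal B^+=\bigoplus_\beta\bC[X]^{\geq|\beta|+1}\,f^*\circ\partial_t^\beta\ \subset\ \sum_{|\gamma|=|\beta|+1}\bC[X]\,f^*\circ t^\gamma\partial_t^\beta .
\]
The quotient $L=\mathcal B/D_X\mathcal B^+$ is a twisted module with $L^+=0$. By Theorem \ref{thm-universal}, $f^*\circ\bt(\eu)$ lies in $D_X\mathcal B^+$. This is an equation of the form (\ref{eqn-bernstein}).
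\end{proof}

\section{Localization}
\label{sec-local}

We prove Theorem \ref{thm-universal} by induction on $n$, for all $m$ at once. In this section $L$ is a twisted module with $L^+=0$, and $u\in L^G$. If $n\geq2$, we assume the theorem for $n-1$.

\begin{prop}\label{prop-support}
The element $u'=\bt_{n-1,m+r-1}(s)u$ is killed by a power of each $v_{il}$.
\end{prop}

\begin{proof}
By permuting the vectors and the coordinates, it is enough to treat $v_{11}$. If $n=1$, then $v_{11}u\in L^+=0$. Suppose $n\geq2$, and set
\[
L'=\{z\in L[v_{11}^{-1}]\mid \xi_{1j}z=0\text{ for all }j\geq2\}.
\]
This is a rational $G'$-module, and it contains the image of $u$.

We claim that $(L')^+=0$ for the group $G'$. Otherwise $L'$ has a highest weight vector $z$ of weight $(\lambda_2,\ldots,\lambda_n)$ with $\lambda_n\geq1$. The function $v_{11}$ is $G'$-invariant and commutes with all $\xi_{ij}$ for $i<j$. Hence, for $K$ large, $v_{11}^Kz$ lifts to a nonzero element of $L$ which is killed by all $E_{ij}$ with $i<j$ and has the same weight for $G'$. Any nonzero weight component of this element is a highest weight vector in $L^+$, a contradiction.

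Now use the coordinates (\ref{eqn-slice}). Since $g_yg_{y'}=g_{y+y'}$, we have $\xi_{1j}=\partial_{y_j}$. Thus $L'$ is a $D_S[s]$-module. The isomorphism (\ref{eqn-slice}) is $G'$-equivariant, so for $i,j\geq2$ we have $\xi_{ij}=y_i\partial_{y_j}+\xi^S_{ij}$, where $\xi_{ij}^S$ is the corresponding vector field on $S$. It follows that $E_{ij}$ acts on $L'$ as $\xi^S_{ij}-s\delta_{ij}$.

We discard the $G'$-invariant coordinates on $S$, which do not occur in $\xi^S_{ij}$, and convert the covectors into vectors. A covector with coordinates $z_i$ contributes $-z_j\partial_{z_i}$ to $\xi^S_{ij}$. The operators $w_i=\partial_{z_i}$ and $\partial_{w_i}=-z_i$ satisfy the same relations, and transform in the same way, as the coordinates of a vector and their derivatives. Moreover
\[
-z_j\partial_{z_i}=w_i\partial_{w_j}+\delta_{ij}.
\]
Doing this for all $r$ covectors makes $L'$ a twisted module on $X_{n-1,m+2r-1}$, with $s-r$ in the role of $s$. By induction, the image of $u$ in $L'$ is killed by
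\[
\bt_{n-1,m+2r-1}(s-r)=\bt_{n-1,m+r-1}(s). \qedhere
\]
\end{proof}

For an integer $k$, a \textit{module of level $k$} is a $D_R$-module with a compatible rational action of $G$ in which $E_{ij}$ acts as $\xi^R_{ij}+\frac kn\delta_{ij}$. Since $\sum_i\xi^R_{ii}=0$, a scalar matrix $t$ acts on such a module by $t^k$. Write $\bC[\partial_v]$ for the polynomial ring in the $\partial_{v_{il}}$.

\begin{prop}\label{prop-obstruction}
Suppose that $\bt(s)u\neq0$. Then $\bt(s)L$ contains a $G$-stable $D_X$-submodule $\bC[\partial_v]\otimes L_0$, where $L_0$ is a module of some level $k\geq n$, and $(\bC[\partial_v]\otimes L_0)^G\neq0$.
\end{prop}

\begin{proof}
Let $\Gamma\subset L$ consist of the elements killed by a power of each $v_{il}$, and $\Gamma_0$ of those killed by each $v_{il}$. Kashiwara's lemma gives $\Gamma=\bC[\partial_v]\otimes\Gamma_0$. On $\Gamma_0$ the operator $v_{il}\partial_{v_{jl}}$ equals $-\delta_{ij}$, so $E_{ij}$ acts there as $\xi^R_{ij}-(s+m)\delta_{ij}$. In particular, the identity of $\mathfrak{gl}_n$ acts as $-n(s+m)$. Decomposing under the center of $G$, we get $\Gamma_0=\bigoplus_k\Gamma_{0,k}$, where $\Gamma_{0,k}$ has level $k$ and $s+m$ acts on it as $-k/n$.

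By Proposition \ref{prop-support}, $u'\in\Gamma^G$. A scalar matrix $t$ acts on $\partial_{v_{il}}$ by $t^{-1}$, so $u'=\sum_{k\geq0}u_k$ with $u_k\in(\bC[\partial_v]\otimes\Gamma_{0,k})^G$. By (\ref{eqn-recursion}),
\[
\bt(s)u=\sum_{k\geq n}\Bigl(\prod_{c=0}^{n-1}\frac{c-k}{n}\Bigr)u_k .
\]
Choose $k\geq n$ with $u_k\neq0$. The summands are eigenvectors of $s$ with distinct eigenvalues, so $u_k\in\bC[s]\bt(s)u$. Then $D_Xu_k$ is the required submodule, again by Kashiwara's lemma.
\end{proof}

It remains to show that such an $L_0$ cannot exist.

\section{One Matrix}
\label{sec-one}

In this section $r=1$. Let $\mathcal C$ be the category of $SL_n$-equivariant $D$-modules on $\gsl_n$. We use the following two results.

By \cite[Theorem A]{Gun}, $\mathcal C$ is a direct sum of blocks indexed by Lusztig's cuspidal data. Each block is the category of modules over a ring $D_{\mathfrak z}\rtimes W$, where $\mathfrak z$ is the center of a Levi subalgebra and $W$ is its relative Weyl group.

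By \cite[\S10.3]{Lus}, the group $SL_n$ has exactly $n$ cuspidal data. For each $d\mid n$ there are $\varphi(d)$ of them with Levi subgroup $S(GL_d^{n/d})$.

Here $W=S_{n/d}$ acts faithfully on $\mathfrak z$, so the ring $D_{\mathfrak z}\rtimes W$ is simple.

\begin{prop}\label{prop-all-types}
For $r=1$, a nonzero module of level $k$ contains every irreducible representation of $G$ whose highest weight has sum $k$.
\end{prop}

\begin{proof}
The category $\mathcal C$ is also the direct sum of $n$ subcategories $\mathcal C_\chi$, indexed by the characters $\chi$ of the center $Z$ of $SL_n$. Let $V$ be an irreducible representation of $SL_n$ with central character $\chi$.

We first find one object of $\mathcal C_\chi$ which contains $V$. The regular nilpotent orbit is $SL_n/(Z\times N)$, with $N$ connected and unipotent, and it is closed in the open set of regular elements. The character $\chi$ defines an equivariant connection of rank one on this orbit. Take its direct image to the regular set, and then take global sections. The resulting object of $\mathcal C_\chi$ contains the sections of the connection twisted by the determinant of the normal bundle. Since $Z\times N$ acts trivially on that determinant, these sections form $\mathrm{Ind}_{Z\times N}^{SL_n}\chi$. By Frobenius reciprocity they contain $V$, because $V$ has nonzero $N$-coinvariants.

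Thus all $n$ categories $\mathcal C_\chi$ are nonzero. The $n$ blocks are indecomposable, being module categories of simple rings, so each $\mathcal C_\chi$ is a single block.

The object $D_{\gsl_n}\otimes_{U(\gsl_n)}V$ of $\mathcal C_\chi$ represents the exact functor $\Hom_{SL_n}(V,-)$. It is therefore projective, and it is nonzero by the construction above. A nonzero projective module over a simple ring is a generator, since its trace ideal is the whole ring. Hence every nonzero object of $\mathcal C_\chi$ contains $V$.

Finally, a module of level $k$ restricts to an object of one of the $\mathcal C_\chi$. Representations of $G$ on which scalars act by $t^k$ are determined by their restrictions to $SL_n$, and the proposition follows.
\end{proof}

In the situation of Proposition \ref{prop-obstruction}, the subspace $L_0\subset L$ would contain the representation of highest weight $(k-n+1,1,\ldots,1)$. This contradicts $L^+=0$, and Theorem \ref{thm-universal} is proved for $r=1$.

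\section{Reduction to the Torus}
\label{sec-torus}

In this section $r\geq2$. Let $\Delta\in\bC[R]^G$ be the discriminant of the characteristic polynomial of $A_1$. We prove Theorem \ref{thm-universal} after inverting $\Delta$, and then show that inverting $\Delta$ loses nothing.

Consider the directed graph with vertices $0,1,\ldots,n$ and the following edges $e$, each labelled by a coordinate $x_e$. For each $v_{il}$ there is an edge from $0$ to $i$. For each $a^q_{ij}$ with $q\geq2$ and $i\neq j$ there is an edge from $j$ to $i$. Put $\theta_e=x_e\partial_{x_e}$. For a family $a=(a_e)$ and a vertex $i\geq1$, set
\[
\net_i(a)=\sum_{e\text{ enters }i}a_e-\sum_{e\text{ leaves }i}a_e .
\]
A \textit{flow} is a family of integers $a$ with $\net_i(a)=1$ for all $i\geq1$. We write $a=a_+-a_-$ for its decomposition into positive and negative parts.

The first step in the next proof is the standard one for a torus acting on a Weyl algebra, as in \cite{MV}.

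\begin{lem}\label{lem-flow}
Let $u$ be an element of a module over $\bC[s]\langle x_e,\partial_{x_e}\rangle$. Suppose that $\net_i(\theta)u=su$ for all $i\geq1$, and that $x^{a_+}\partial_x^{a_-}u=0$ for every flow $a$. Then $\bt(s)u=0$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the annihilator of $u$ in the commutative ring $\bC[\theta,s]$. For each flow $a$ it contains
\[
p_a=x^{a_-}\partial_x^{a_+}\cdot x^{a_+}\partial_x^{a_-}=\prod_e p_{a,e},\qquad
p_{a,e}=\begin{cases}(\theta_e+1)\cdots(\theta_e+a_e),&a_e\geq0,\\
\theta_e(\theta_e-1)\cdots(\theta_e+a_e+1),&a_e<0.\end{cases}
\]
It suffices to show that $\bt$ lies in the localization $\mathfrak a'$ of $\mathfrak a$ at each point $(\theta,s)=(\tau,s_0)$ of its zero set.

Put $\beta_e=-1-\tau_e$ if $\tau_e\in\bZ_{<0}$, and $\beta_e=+\infty$ otherwise. Put $\alpha_e=-\tau_e$ if $\tau_e\in\bZ_{\geq0}$, and $\alpha_e=-\infty$ otherwise. Then $\alpha_e\leq0\leq\beta_e$, and
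\[
p_{a,e}(\tau_e)\neq0\quad\Longleftrightarrow\quad\alpha_e\leq a_e\leq\beta_e .
\]
Call a nonempty set $J\subset\{1,\ldots,n\}$ \textit{blocking} if
\[
\capa(J)=\sum_{e\text{ enters }J}\beta_e-\sum_{e\text{ leaves }J}\alpha_e<|J| .
\]
By the max-flow min-cut theorem in its integral form \cite[Chapters I, II]{FF}, a flow within given bounds exists if and only if no set is blocking for those bounds. Every $p_a$ vanishes at $\tau$, so there is a blocking set $J$. Let $d=|J|$.

Since $\capa(J)$ is finite, $\tau_e\in\bZ_{<0}$ on the edges entering $J$, and $\tau_e\in\bZ_{\geq0}$ on the edges leaving $J$. There are $d(m+(r-1)(n-d))$ edges entering $J$, and $\sum_{i\in J}\net_i(\tau)=ds_0$. So the integer $c=\capa(J)$ satisfies $0\leq c<d$ and
\begin{equation}\label{eqn-cut}
c=-d\bigl(s_0+m+(r-1)(n-d)\bigr).
\end{equation}
In particular $\bt(s_0)=0$.

We claim that $J$ is the only blocking set. By (\ref{eqn-cut}), the integer part of $-s_0-m$ is $(r-1)(n-d)$, so any other blocking set $J'$ also has size $d$. Because $r\geq2$, there is then an edge $e$ from $J'\setminus J$ to $J\setminus J'$. It enters $J$ and leaves $J'$, so $\tau_e<0$ and $\tau_e\geq0$, which is absurd.

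Now let $e$ be any edge entering or leaving $J$. If we remove the bounds on $e$, then no set is blocking. Hence some flow $a$ has $p_{a,e'}(\tau_{e'})\neq0$ for all $e'\neq e$. The roots of $p_{a,e}$ are simple, so $\theta_e-\tau_e\in\mathfrak a'$. The sum $\sum_{i\in J}\net_i(\theta)$ involves only these edges, and it is congruent to $ds$ modulo $\mathfrak a$. Therefore $s-s_0\in\mathfrak a'$, and so $\bt\in\mathfrak a'$.
\end{proof}

\begin{prop}\label{prop-delta}
There is an integer $K$ such that $\Delta^K\bt(s)L^G=0$ for every twisted module $L$ on $X$ with $L^+=0$.
\end{prop}

\begin{proof}
Let $\mathcal Q$ be the quotient of $D_X[s]$ by the left ideal generated by $D_X^+$ and the operators $\xi_{ij}-s\delta_{ij}$. It is a twisted module with $\mathcal Q^+=0$. For any $L$ as in the statement, every element of $L^G$ is the image of $1$ under a homomorphism $\mathcal Q\to L$. So it is enough to take $L=\mathcal Q$ and $u=1$, and to prove that $\bt(s)u=0$ in $L_\Delta=L[\Delta^{-1}]$.

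Let $T\subset G$ be the diagonal torus. Let $Y\subset X$ be the locus where $A_1$ is diagonal with distinct entries, and put $L_Y=\bC[Y]\otimes_{\bC[X]}L_\Delta$. The variety $\tilde X=G\times_TY$ parametrizes points of $\{\Delta\neq0\}$ together with an ordering of the eigenvalues of $A_1$. Its coordinate ring is free over $\bC[X][\Delta^{-1}]$, with a basis of $n!$ invariant functions. As a $G$-module, $\tilde L=\bC[\tilde X]\otimes_{\bC[X]}L_\Delta$ is thus a direct sum of copies of $L_\Delta$. In particular $\tilde L^+=0$.

Equivariant quasi-coherent sheaves on $G\times_TY$ are induced from $Y$. Hence for each character $\chi$ of $G$, restriction to $Y$ identifies the $\chi$-semi-invariants of $\tilde L$ with the $\chi|_T$-weight space of $L_Y$. Taking $\chi=1$ shows that $L_\Delta^G\to L_Y$ is injective. Taking $\chi=\det$ shows that $(1,\ldots,1)$ is not a weight of $L_Y$.

The operators $s$, $x_e$ and $\partial_{x_e}$ commute with the entries of $A_1$, so they act on $L_Y$. Let $\bar u$ be the image of $u$. We have
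\[
\xi_{ii}=\net_i(\theta)+\sum_{k\neq i}\bigl(a^1_{ik}\partial_{a^1_{ik}}-a^1_{ki}\partial_{a^1_{ki}}\bigr),
\]
and the last sum maps $L_\Delta$ into the kernel of $L_\Delta\to L_Y$. Since $\xi_{ii}u=su$, we get $\net_i(\theta)\bar u=s\bar u$. For a flow $a$, the element $x^{a_+}\partial_x^{a_-}\bar u$ has weight $(1,\ldots,1)$, so it is zero. Lemma \ref{lem-flow} now gives $\bt(s)\bar u=0$, and injectivity finishes the proof.
\end{proof}

Identify $T^*R$ with $\gerg^{2r}$. Write its points as $x=(A_1,\ldots,A_r,B_1,\ldots,B_r)$, where the $(i,j)$ entry of $B_q$ is the symbol of $\partial_{a^q_{ji}}$. The symbols of the $\xi^R_{ij}$ are then the entries of $\mu(x)=\sum_q[A_q,B_q]$.

\begin{prop}\label{prop-dim}
Let $r\geq2$. Let $\mathcal Z$ be the set of pairs $(x,x')\in\mu^{-1}(0)\times\mu^{-1}(0)$ such that $\Delta(x)=0$ and every $G$-invariant polynomial takes the same value at $x$ and at $x'$. Then $\dim\mathcal Z<2rn^2$.
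\end{prop}

The proof is given in Section \ref{sec-appendix}.

\begin{prop}\label{prop-faithful}
For $r\geq2$, no power of $\Delta$ kills a nonzero isotypic component of a module of level $k$.
\end{prop}

\begin{proof}
Let $L_0$ be such a module. Let $\pi\in\End_\bC(L_0)$ be the projection onto a nonzero isotypic component, and suppose $\Delta^K\pi=0$. Then
\[
\mathcal N=D_R\,\pi\,D_R\subset\End_\bC(L_0)
\]
is a nonzero cyclic module over $D_R\otimes D_R^{\mathrm{op}}$, the Weyl algebra of a space of dimension $2rn^2$. Filter this algebra by total degree in the variables and the derivatives. The characteristic variety of $\mathcal N$ is the subset of $T^*R\times T^*R$ on which the leading symbols of all operators killing $\pi$ vanish. By Bernstein's inequality \cite{Bern}, its dimension is at least $2rn^2$.

Let $(x,x')$ be a point of this variety. Every homogeneous invariant $p$ on $T^*R$ is the symbol of some $P\in D_R^G$, and $P\pi=\pi P$. Hence $p(x)=p(x')$. Each $\xi^R_{ij}$ acts on $L_0$ as $E_{ij}-\frac kn\delta_{ij}$, so it commutes with $\pi$ and satisfies a monic polynomial equation on the image of $\pi$. Hence $\mu(x)=\mu(x')=0$. Finally $\Delta(x)=0$, because $\Delta$ is homogeneous. So the characteristic variety lies in $\mathcal Z$, contradicting Proposition \ref{prop-dim}.
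\end{proof}

We can now complete the induction for $r\geq2$. Suppose that $\bt(s)u\neq0$, and let $L_0$ be as in Proposition \ref{prop-obstruction}. There is an irreducible representation $V\subset\bC[\partial_v]$ with
\[
0\neq(V\otimes L_0)^G\subset(\bt(s)L)^G=\bt(s)L^G .
\]
By Proposition \ref{prop-delta}, $\Delta^K$ kills $(V\otimes L_0)^G=\Hom_G(V^*,L_0)$. It therefore kills the $V^*$-isotypic component of $L_0$, contrary to Proposition \ref{prop-faithful}. This proves Theorem \ref{thm-universal}.

\section{Minimality of $\bt$}
\label{sec-minimal}

In view of Proposition \ref{prop-upper}, Theorem \ref{thm-main} will follow once we show that $\bt$ divides $b_I$.

\begin{prop}
If $r\geq2$, then $\bt$ divides $b_I$.
\end{prop}

\begin{proof}
The $b$-function of the restriction of $I$ to an affine open set divides $b_I$, and $b$-functions are unchanged by taking the product with a smooth variety. By Proposition \ref{prop-slice} and induction on $n$, the polynomial $\bt_{n-1,m+r-1}$ divides $b_I$.

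Since $r\geq2$, we can choose a point of $R$ whose matrices generate the algebra $\gerg$. On an affine neighborhood of it, the words in the $A_q$ span all matrices over the ring of functions. Over that neighborhood the Krylov vectors generate $\mathfrak m\,\mathcal O^n$, where $\mathfrak m$ is the ideal of the $nm$ coordinates $v_{il}$. So $I=\mathfrak m^n$ there.

The jumping coefficients of $\mathfrak m^n$ are the numbers $m+c/n$ with $c\geq0$. By \cite[Theorem 2]{BMS}, the jumping coefficients which exceed the smallest one by less than $1$ are roots of $b_I(-s)$. Hence $\prod_{c=0}^{n-1}(s+m+c/n)$ divides $b_I$. Its roots are greater than $-m-1$, while those of $\bt_{n-1,m+r-1}$ are at most $-m-1$. The two factors in (\ref{eqn-recursion}) are thus coprime, and their product divides $b_I$.
\end{proof}

\begin{prop}
If $r=1$, then $\bt$ divides $b_I$.
\end{prop}

\begin{proof}
By (\ref{eqn-walters}) we may assume $m\geq2$. Write $A=A_1$, $C=[v_1\ Av_1\ \ldots\ A^{n-1}v_1]$ and $f_0=\det C$. Let $k=n(m-1)$. Denote by $w_1,\ldots,w_k$ the coordinates of $v_2,\ldots,v_m$, and by $y_1,\ldots,y_k$ those of $C^{-1}v_2,\ldots,C^{-1}v_m$. Thus $X=X_1\times\bC^k$, where $X_1=X_{n,1}$, and $(A,v_1,y)$ are coordinates on $\{f_0\neq0\}$.

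By Cramer's rule, $f_i=f_0y_i$ is a Krylov minor for $1\leq i\leq k$. Extend $f_0,\ldots,f_k$ to a set of Krylov minors $f_0,\ldots,f_N$ generating $I$. The companion matrix $C^{-1}AC$ has entries polynomial in $A$, so every $f_i/f_0$ lies in $\bC[X][y]$.

Take an equation (\ref{eqn-bernstein}) for $b=b_I$. By the chain rule its two sides have the same expansion $\sum h_\beta f^*\circ\partial_t^\beta$, so we may also apply it to the function $t_0^{s+k}/(t_1\cdots t_k)$, which has degree $s$. Each $Q_j$ turns this function into a $\bC[s]$-linear combination of monomials of degree $s+1$ with nonnegative exponents in $t_{k+1},\ldots,t_N$. We obtain
\begin{equation}\label{eqn-residue}
b_I(s)\frac{f_0^s}{y_1\cdots y_k}\ \in\ \sum_{a\in\bZ^k}D_X[s]\,f_0^{s+1}y^a .
\end{equation}

Now pass to the local cohomology module $H=H^k_{(y)}\bigl(\bC[X][f_0^{-1},s]f_0^s\bigr)$, in which a term is zero unless it has a pole along every $y_i$. The $y_i$ and the $w_i$ generate the same ideal on $\{f_0\neq0\}$, so
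\[
H=\bC[X_1][f_0^{-1},s]f_0^s\otimes\bC[\partial_w]\eta,
\]
where $\eta$ is the class of $1/(w_1\cdots w_k)$. The linear substitution expressing $w$ in terms of $y$ has determinant $f_0^{m-1}$. Hence the class of $1/(y_1\cdots y_k)$ is $f_0^{m-1}\eta$.

If the class of $y^a$ is nonzero, it is a constant multiple of a derivative of this class with respect to the $\partial_{y_i}$. These vector fields kill $f_0$. They also lie in $D_X$, being combinations of the $\partial_{w_j}$ with entries of $C$ as coefficients. So (\ref{eqn-residue}) gives
\[
b_I(s)f_0^{s+m-1}\eta\ \in\ D_X[s]f_0^{s+m}\eta=\bigl(D_{X_1}[s]f_0^{s+m}\bigr)\otimes\bC[\partial_w]\eta .
\]
Comparing coefficients of $\eta$, we find $b_I(s)f_0^{s+m-1}\in D_{X_1}[s]f_0^{s+m}$. Therefore $b_{f_0}(s+m-1)$ divides $b_I(s)$, and by (\ref{eqn-walters}) this polynomial is $\bt(s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-zeta}]
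We show by induction on $n$ that
\[
Z_\phi(s)\prod_{d=1}^n\bigl(1-p^{-d(s+m+(r-1)(n-d))}\bigr)
\]
is a polynomial in $p^{-s}$. The corollary then follows from the factors of $\bt$ with $c=0$.

Split the integral according to the smallest valuation $j$ of the $v_{il}$. The Krylov minors have degree $n$ in these $nm$ variables, so $Z_\phi=\sum_{j\geq0}p^{-jn(s+m)}Z_{\phi_j}$. Here $\phi_j$ is locally constant, is supported where some $v_{il}$ is a unit, and does not depend on $j$ for large $j$. Summing the geometric series produces the factor with $d=n$.

Partition the support of $\phi_j$ into open sets on each of which a fixed $v_{il}$ is a unit. By symmetry take this to be $v_{11}$. There (\ref{eqn-slice}) preserves the measure, and Proposition \ref{prop-slice} holds over $\bZ_p$. Integrating out the remaining coordinates writes $Z_{\phi_j}$ as a sum of integrals of the same kind for $I_{n-1,m+r-1}$, to which induction applies.
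\end{proof}

\section{Appendix: Proof of Proposition \ref{prop-dim}}
\label{sec-appendix}

The points of $\mu^{-1}(0)$ are the module structures on $\bC^n$ over the preprojective algebra
\[
\Pi=\bC\langle A_1,\ldots,A_r,B_1,\ldots,B_r\rangle\Big/\Bigl(\sum_q[A_q,B_q]\Bigr).
\]
All invariants agree on two points if and only if the two modules have the same composition factors, counted with multiplicity \cite{Pro}.

The following lemma is proved by Crawley-Boevey's method of top-types \cite[\S6]{CB2}. We include the argument because we need the dependence on the multiplicities.

\begin{lem}\label{lem-fiber}
Let $N_1,\ldots,N_h$ be pairwise non-isomorphic simple $\Pi$-modules of dimensions $d_1,\ldots,d_h$, and let $k_i\geq1$ satisfy $\sum k_id_i=n$. Let $F\subset\mu^{-1}(0)$ be the set of modules in which each $N_i$ occurs $k_i$ times as a composition factor. Then
\[
\dim F\leq rn^2-h-(r-1)\sum_i k_id_i^2 .
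\]
\end{lem}

\begin{proof}
Every $M\in F$ has a filtration $0=M_0\subset\cdots\subset M_\ell=M$ with
\[
M_p/M_{p-1}\cong N_{i_p}^{\oplus c_p},\qquad c_p=\dim\Hom_\Pi(M_p,N_{i_p})\geq1 .
\]
To construct it, choose a simple quotient $N_{i_p}$ of $M_p$ and let $M_{p-1}$ be the intersection of the kernels of all maps to it. Only finitely many sequences $(i_p,c_p)$ occur, so we fix one.

Put $c_p'=c_j$, where $j<p$ is the largest index with $i_j=i_p$, and put $c'_p=0$ if there is no such index. In the first case $N_{i_p}$ is not a composition factor of $M_{p-1}/M_j$, and in the second it is not one of $M_{p-1}$. Either way,
\begin{equation}\label{eqn-hom}
\dim\Hom_\Pi(M_{p-1},N_{i_p})\leq c'_p .
\end{equation}

Let $n_p=c_pd_{i_p}$ and $\nu_p=n_1+\cdots+n_p$. Let $F_p$ be the constructible set of module structures on $\bC^{\nu_p}$ which admit the first $p$ steps of such a filtration. A point of $F_p$ is given by four choices:
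\begin{itemize}
\item the subspace $M'=M_{p-1}$, depending on $\nu_{p-1}n_p$ parameters;
\item a module structure on $M'$, belonging to $F_{p-1}$;
\item a module structure on the quotient $M''$, belonging to an orbit of dimension $n_p^2-c_p^2$;
\item the off-diagonal blocks $a_q,b_q\in\Hom_\bC(M'',M')$ of $A_q,B_q$.
\end{itemize}
The off-diagonal blocks range over the kernel of the linear map
\[
(a_q,b_q)_q\longmapsto\sum_q\bigl(A'_qb_q+a_qB''_q-B'_qa_q-b_qA''_q\bigr)\in\Hom_\bC(M'',M').
\]
Under the trace pairing, the annihilator of its image is $\Hom_\Pi(M',M'')$. By (\ref{eqn-hom}), the kernel has dimension at most $(2r-1)\nu_{p-1}n_p+c_pc'_p$. Hence
\[
\dim F_p\leq\dim F_{p-1}+2r\nu_{p-1}n_p+n_p^2-c_p^2+c_pc'_p .
\]
Since $2\sum_p\nu_{p-1}n_p=n^2-\sum_pn_p^2$, summing over $p$ gives
\[
\dim F_\ell\leq rn^2-(r-1)\sum_pn_p^2-\sum_p\bigl(c_p^2-c_pc'_p\bigr).
\]

We have $\sum_pn_p^2\geq\sum_pc_pd_{i_p}^2=\sum_ik_id_i^2$. To bound the last sum, fix $i$ and let $\gamma_1,\ldots,\gamma_j$ be the successive values of $c_p$ with $i_p=i$. They contribute
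\[
\tfrac12\Bigl(\gamma_1^2+\gamma_j^2+\sum_{t=2}^j(\gamma_t-\gamma_{t-1})^2\Bigr)\geq1 .
\]
So the last sum is at least $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dim}]
For any $d\geq1$, we can build a simple $\Pi$-module of dimension $d$ as follows. Take $A_1$ diagonal with any distinct entries, take all entries of $A_2$ equal to $1$, and let the other matrices be zero.

By \cite[Theorem 1.2]{CB1}, the existence of a simple module implies that the variety of $\Pi$-module structures on $\bC^d$ is irreducible of dimension $(2r-1)d^2+1$. The simple modules form an open subset on which $PGL_d$ acts freely. Their isomorphism classes therefore form an irreducible variety $\mathcal S_d$ of dimension $2+2(r-1)d^2$.

Partition $\mathcal Z$ into finitely many constructible pieces according to the dimensions and multiplicities $(d_1,k_1;\ldots;d_h,k_h)$ of the common composition factors. A point of such a piece is given by a point of $\prod_i\mathcal S_{d_i}$ and two points of the corresponding set $F$. By Lemma \ref{lem-fiber}, the piece has dimension at most
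\[
\sum_i\bigl(2+2(r-1)d_i^2\bigr)+2\Bigl(rn^2-h-(r-1)\sum_ik_id_i^2\Bigr)
=2rn^2-2(r-1)\sum_i(k_i-1)d_i^2 .
\]
This is less than $2rn^2$ if some $k_i\geq2$.

Suppose instead that all $k_i=1$. The discriminant of $A_1$ on $\bigoplus_iN_i$ is a regular function on the irreducible variety $\prod_i\mathcal S_{d_i}$. It is not identically zero, since in the modules built above we may choose all $n$ diagonal entries to be distinct. The condition $\Delta=0$ therefore lowers the bound by at least one.
\end{proof}

\end{document}
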